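# Beyond strong data processing: the time to compute across a noisy network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Raginsky showed that computing across $n$ successive noisy cuts takes $\Omega(n/\eta)$ rounds, where $\eta$ is a strong data processing constant. The best later converses charge $1/\eta$ rounds per cut. We show that this is never tight for a nontrivial channel whose transition probabilities are all positive. For a binary symmetric channel we replace $1/\eta$ by $(13-\eta)/(12\eta)$. We also prove a series law for delay. It yields a second converse, which is asymptotically exact on every periodic network. In particular, information velocity exists as a limit, satisfies an exponential strong converse, and is the same for all messages of $o(n)$ bits.

## 1. Setting and previous results

We use the model of [1]. Each edge of a finite directed graph on a node set $\mathcal V$ carries an independent memoryless channel with finite alphabets. Node $v$ observes $W_v$. In each round it sends on each outgoing edge a function of $W_v$ and of the symbols it received in earlier rounds. Let $Z=f(W)$. The computation time $T(\varepsilon,\delta)$ is the least number of rounds after which every node can output $\hat Z_v$ with $\mathbb P[d(Z,\hat Z_v)>\varepsilon]\le\delta$.

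A *layering* (a "successive partition" in [1]) is a partition of $\mathcal V$ into nonempty sets $S_0,\dots,S_n$ such that every edge joins equal or consecutive layers. A connected network with bidirectional links has a layering with $n$ equal to its diameter. Let $K_i$ be the product of the channels from $S_{i-1}$ to $S_i$. Let $\eta(K)$ be the Kullback–Leibler contraction coefficient of a channel $K$. Put

$$\gamma=1-\delta-\mathbb E\,\sup_z\mathbb P\big[d(Z,z)\le\varepsilon\mid W_{\mathcal V\setminus S_0}\big].$$

Thus $\gamma$ is the required advantage over guessing without $W_{S_0}$. The bounds of [1] need a small-ball quantity $\ell(S_0^c,\varepsilon,\delta)$ to be positive, and this implies $\gamma>0$.

For the binary symmetric channel $\mathrm{BSC}(p)$ we take $0<p<1/2$ and write

$$\bar p=1-p,\qquad \rho=1-2p,\qquad \Lambda=\bar p/p,\qquad \eta=\rho^2 .$$

**Previous results.**

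- The main theorem of Xu and Raginsky [1, Theorem 3] gives $T>2+(n-2)/(2\tilde\eta)$ for large $n$. Its implicit form gives $(1-o(1))n/\tilde\eta$. Here $\tilde\eta\ge\max_i\eta(K_i)$ also counts backward edges and some edges inside layers.
- The percolation bound of Polyanskiy and Wu [3], applied to the time-expanded network, gives $(1-o(1))n/\eta$ on a one-way or bidirected chain.
- The *information velocity* $v(p)$ is the limiting ratio of hops to rounds for relaying one bit over a chain of $\mathrm{BSC}(p)$ [4]. It is positive by Rajagopalan and Schulman [2]. Ling and Scarlett [5] proved $v(p)\le\eta$ and $v(p)=\Theta(\eta)$. They note that they know no proof that the limit exists.
- For erasure channels the one-bit velocity equals $\eta$ [6]. Chen and Wang [7] extended this in 2026 to messages of $o(\sqrt n)$ bits, with the converse $\sum_i1/\eta(K_i)$ for unequal links. They leave open messages of $n^a$ bits, $1/2\le a<1$, when relays have only local information.

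To my knowledge, the bound $v(p)\le\eta$ has not been improved for any $p$.

## 2. New results

### An explicit converse

*Output feedback* means that each node also sees the past outputs of its outgoing edges.

**Theorem 1.** Every channel $K$ with $\eta(K)>0$ has finite constants $\tau_0(K)$ and $B(K)$, constructed in Section 4, with the following property. For every layered network with all $\eta(K_i)>0$, and every problem with $\gamma>0$,

$$T(\varepsilon,\delta)\ \ge\ \mu-\sqrt{8B\mu\ln(1/\gamma)},\qquad \mu=\sum_{i=1}^n\tau_0(K_i),\quad B=\max_iB(K_i).$$

This holds even with output feedback. The constants satisfy:

(a) $\tau_0(K)\ge1/\eta(K)$ always;

(b) $\tau_0(K)>1/\eta(K)$ if all entries of $K$ are positive;

(c) $\tau_0(\mathrm{BSC}(p))=\dfrac1\eta+\dfrac{1-\eta}{12\eta}$.

In particular, for every $p\in(0,1/2)$,

$$v(p)\le\frac{12\eta}{13-\eta}<\eta .$$

On a bidirected BSC chain, the coefficient of $n$ is $1/(\eta(2-\eta))$ in the implicit bound of [1], $1/\eta$ by [3], and $(13-\eta)/(12\eta)$ here. Erasure channels show that the positivity hypothesis in (b) cannot simply be dropped.

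### An asymptotically exact converse

A *two-terminal network* $\mathcal N$ has a distinguished source and sink. Parallel edges are allowed. The series network $\mathcal N\mathcal N'$ identifies the sink of $\mathcal N$ with the source of $\mathcal N'$, and $\mathcal N^n$ is $n$ copies in series.

Consider a deterministic protocol in which only the source is given a bit $w\in\{+1,-1\}$. Its *profile* $F(t)$ is the total variation distance between the two laws of the symbols received by the sink in rounds $1,\dots,t$. Define

$$D_L(\mathcal N)=\min_{\text{protocols}}\sum_{t=0}^{L-1}\big(1-F(t)\big),\qquad \tau(\mathcal N)=\sup_{k,L\ge1}\frac{D_L(\mathcal N^k)}{k}.$$

Each $D_L$ is a minimum over finitely many possibilities.

**Theorem 2.** In a layered network, choose any $0=i_0<\dots<i_m=n$. Let $\mathcal N_j$ consist of layers $i_{j-1},\dots,i_j$, with the first contracted to a source and the last to a sink. If $\gamma>0$, then for every $L\ge1$,

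$$T(\varepsilon,\delta)\ \ge\ \mu-\sqrt{2L\mu\ln(1/\gamma)},\qquad \mu=\sum_{j=1}^mD_L(\mathcal N_j).$$

**Theorem 3.** Let $\mathcal N$ be any two-terminal network. Let $T_n(b,\delta)$ be the least number of rounds in which $b$ uniform bits can be sent across $\mathcal N^n$ with error probability at most $\delta$. For fixed $\delta\in(0,1/2)$ and $1\le b_n=o(n)$,

$$\lim_{n\to\infty}\frac{T_n(b_n,\delta)}{n}=\tau(\mathcal N).$$

For each $\tau'<\tau(\mathcal N)$, a uniform bit can be guessed after $\tau'n$ rounds with probability at most $\frac12+e^{-\Omega(n)}$.

This proves existence of the limit in [5]. It also shows that a chain of identical erasure channels has velocity $\eta$ for all $o(n)$-bit messages, which covers the range left open in [7] for identical links.

**Corollary 4.** Join consecutive nodes of $0,\dots,n$ by $\mathrm{BSC}(p)$ in both directions, and let $\mathcal N$ be one such two-way hop. Let the $W_i$ be independent and uniform on $\{0,\dots,2^{b_n}-1\}$, with $1\le b_n=o(n)$. Let $Z$ be their sum, or their sum modulo $2^{b_n}$, to be computed exactly. For fixed $\delta\in(0,1/2)$,

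$$T(0,\delta)=(\tau(\mathcal N)+o(1))\,n,\qquad \frac{13-\eta}{12\eta}\le\tau(\mathcal N)<\infty .$$

The last result shows that Theorem 1(c) is within a factor $24/13$ of optimal in the feedback model.

**Proposition 5.** With output feedback, one bit can cross $n$ copies of $\mathrm{BSC}(p)$ in $(2/\eta-1+o(1))n$ rounds with vanishing error.

## 3. Reduction to one bit

The following is a total variation version of the small-ball argument in [1].

**Lemma 6.** Suppose a $T$-round algorithm meets the $(\varepsilon,\delta)$ requirement at some $v\in S_n$. Then there is a deterministic protocol in which only $S_0$ is given a bit $w$, and the two laws of the view of $v$ at time $T$ are at total variation distance at least $\gamma$.

*Proof.* Write $A=W_{S_0}$ and $C=W_{\mathcal V\setminus S_0}$. Let $A'$ be a conditionally independent copy of $A$ given $C$. Consider the event $d(f(A,C),\hat Z_v)\le\varepsilon$.

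When the algorithm runs on $(A,C)$, this event has probability at least $1-\delta$. When it runs on $(A',C)$, the estimate is independent of $A$ given $C$, so the probability is at most $1-\delta-\gamma$. Hence for some fixed $(a,a',c)$ the two conditional probabilities differ by at least $\gamma$. Let $w$ select between the inputs $(a,c)$ and $(a',c)$. ∎

We extend finite protocols arbitrarily to all later rounds.

## 4. Proof of Theorem 1

We follow the law of one layer's estimate of $w$, conditioned on what the next layer knows. Tracking its variance gives the bound $1/\eta$. The improvement comes from tracking asymmetric versions of the variance as well.

### 4.1 Potentials

For a real random variable $M$ with finitely many values, put

$$P(u)=\mathbb E(M-u)^+,\qquad Q(u)=\mathbb E(u-M)^+ .$$

Then $Q-P=u-\mathbb EM$ and $\operatorname{Var}M=2\int\min(P,Q)\,du$. For $\omega\ge1$ define

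$$\Phi_\omega(M)=2\int_{\mathbb R}\min(\omega P,Q)\,du .$$

Thus $\Phi_1=\operatorname{Var}$, and replacing $M$ by $-M$ exchanges the roles of $P$ and $Q$.

A *potential* is a finite sum $\Phi(M)=\sum_kc_k\Phi_{\omega_k}(\pm M)$ with $c_k\ge0$ and $\omega_k\ge1$. Its *weight* is $\tau_0=\sum_k c_k$. With $B=\sum_k c_k\omega_k$,

$$\tau_0\operatorname{Var}M\le\Phi(M)\le B\operatorname{Var}M. \tag{1}$$

If $\mathbb E[M'\mid M]=M$, then

$$\Phi(M')\ge\Phi(M)+\tau_0(\operatorname{Var}M'-\operatorname{Var}M). \tag{2}$$

Indeed, by Jensen's inequality, passing from $M$ to $M'$ raises $P$ and $Q$ by the same amount $j(u)\ge0$. We have $2\int j=\operatorname{Var}M'-\operatorname{Var}M$, and each $\min(\omega P,Q)$ rises by at least $j$.

Write $\Phi(M\mid Y)$ for the average of $\Phi$ over the conditional laws of $M$ given $Y$. Call $\Phi$ *admissible for $K$* if

$$\Phi(M)-\Phi(M\mid Y)\le\operatorname{Var}M \tag{3}$$

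for every Markov chain $M\to X\to Y$ with $\mathbb P_{Y|X}=K$.

### 4.2 Admissible potentials bound the time

Suppose each $K_i$ has an admissible potential of weight $\tau_i$ that satisfies the upper bound in (1) with a common $B$. We prove the bound of Theorem 1 with $\mu=\sum_i\tau_i$.

Take the protocol of Lemma 6, with $w$ uniform. For $i\ge1$, let $\mathcal F_{i,t}$ be generated by the outputs, through round $t$, of all edges with an endpoint in $S_i\cup\dots\cup S_n$. Let $\mathcal F_{0,t}$ be generated by $w$ and all outputs through round $t$. Put

$$m_{i,t}=\mathbb E[w\mid\mathcal F_{i,t}],\qquad A_i(t)=\mathbb E\,m_{i,t}^2 .$$

Each $A_i$ is nondecreasing, $A_0\equiv1$, and $A_i(0)=0$ for $i\ge1$. Since $\mathbb E|m_{n,T}|$ is the total variation distance on $\mathcal F_{n,T}$, we have $A_n(T)\ge\gamma^2$.

Fix $i\ge1$, let $\Phi$ be the potential for $K_i$, and set

$$\varphi_t=\Phi(m_{i-1,t}\mid\mathcal F_{i,t}),\qquad V_t=\mathbb E\operatorname{Var}(m_{i-1,t}\mid\mathcal F_{i,t})=A_{i-1}(t)-A_i(t).$$

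In round $t+1$, two groups of outputs are added to $\mathcal F_{i,t}$. The first is the output $Y$ of $K_i$, whose input $X$ is $\mathcal F_{i-1,t}$-measurable. The remaining outputs $Y'$ have $\mathcal F_{i,t}$-measurable inputs. Both statements remain true with output feedback.

Given $\mathcal F_{i,t}$, the chain $m_{i-1,t}\to X\to Y$ is Markov and is independent of $Y'$. So (3) gives

$$\Phi(m_{i-1,t}\mid\mathcal F_{i,t+1})\ge\varphi_t-V_t .$$

Given $\mathcal F_{i-1,t}$, the pair $(Y,Y')$ is independent of $w$. Hence

$$\mathbb E[m_{i-1,t+1}\mid\mathcal F_{i-1,t}\vee\mathcal F_{i,t+1}]=m_{i-1,t}.$$

Applying (2) conditionally on $\mathcal F_{i,t+1}$ therefore gives

$$\varphi_{t+1}\ge\varphi_t-V_t+\tau_i\big(A_{i-1}(t+1)-A_{i-1}(t)\big).$$

By (1), $\varphi_0\ge\tau_iA_{i-1}(0)$ and $\varphi_t\le BV_t$. Summing over time,

$$\tau_iA_{i-1}(t)\le BV_t+\sum_{s<t}V_s. \tag{4}$$

For $x>0$, put $z=x/(1+x)$ and $\hat A_i=(1-z)\sum_{t\ge0}z^tA_i(t)$. Then (4) gives $\tau_i\hat A_{i-1}\le(B+x)(\hat A_{i-1}-\hat A_i)$. Consequently

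$$\gamma^2e^{-T/x}\le z^TA_n(T)\le\hat A_n\le e^{-\mu/(B+x)} .$$

Thus $T\ge\mu-\mu B/x-2x\ln(1/\gamma)$. Optimizing over $x$ proves the bound.

It remains to construct admissible potentials with the stated weights.

### 4.3 The effect of one channel use

Let $M\to X\to Y$ be as in (3). We may assume $\mathbb EM=0$. Put

$$V=\mathbb EM^2,\qquad \hat M=\mathbb E[M\mid Y],\qquad g=\mathbb E\hat M^2=\Phi_1(M)-\Phi_1(M\mid Y).$$

Let $\eta=\eta(K)$ and $\xi=\mathbb E[\hat M\mid X]/\eta$. The squared maximal correlation of $X$ and $Y$ is at most $\eta$ [8], so $\mathbb E\xi^2\le g/\eta$. The Markov property gives $\mathbb E[M\xi]=g/\eta$. Therefore

$$s:=V-g/\eta\ \ge\ \mathbb E(M-\xi)^2\ \ge\ 0. \tag{5}$$

So $\Phi_1/\eta$ is admissible. **This proves (a).**

Now suppose that $K(y|x)\le\Lambda K(y|x')$ for all $x,x',y$, with $\Lambda>1$. Define $p$ by $\bar p/p=\Lambda$, let $\rho=1-2p$, and put

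$$\psi(a,b)=\big(\bar p\min(a,b)-p\max(a,b)\big)^+ .$$

**Lemma 7.** $\Phi_\omega(M)-\Phi_\omega(M\mid Y)\le2\int\psi(\omega P,Q)\,du$.

*Proof.* Fix $u$. There are mixtures $\alpha,\beta$ of the rows of $K$ with

$$\mathbb E[(M-u)^+\mathbf 1_{Y=y}]=P\alpha(y),\qquad \mathbb E[(u-M)^+\mathbf 1_{Y=y}]=Q\beta(y).$$

The integrand of $\Phi_\omega(M\mid Y)$ is $\sum_y\min(\omega P\alpha(y),Q\beta(y))$.

By the ratio bound, $\alpha'=(\bar p\alpha-p\beta)/\rho$ and $\beta'=(\bar p\beta-p\alpha)/\rho$ are probability vectors. They satisfy $\alpha=\bar p\alpha'+p\beta'$ and $\beta=p\alpha'+\bar p\beta'$. Since the minimum is superadditive, for $a,b\ge0$ we get

$$\sum_y\min(a\alpha(y),b\beta(y))\ge\min(a\bar p,bp)+\min(ap,b\bar p)=\min(a,b)-\psi(a,b).$$

Take $a=\omega P$ and $b=Q$, and integrate. ∎

For $P>0$, the function $Q\mapsto\psi(\omega P,Q)$ is a tent. It vanishes outside $(\omega P/\Lambda,\ \omega P\Lambda)$, equals $\rho\omega P$ at $Q=\omega P$, and is linear on either side of that point. Comparing values at the knots gives

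$$\sum_{k=1}^J\psi(\Lambda^kP,Q)\le Q\,\mathbf 1\{P<Q<\Lambda^{J+1}P\}, \tag{6}$$

$$\sum_{k=1}^\infty\frac{\psi(3\Lambda^kP,Q)}{3\rho\Lambda^k}=C(P,Q):=\min\Big\{P,\ \frac p\rho\Big(\frac Q3-P\Big)^+\Big\}. \tag{7}$$

Both are trivial when $P=0$.

### 4.4 Proof of (b)

Let $\Lambda=\max K(y|x)/K(y|x')$, which lies in $(1,\infty)$. Set $J=\lceil10\Lambda/\eta^2\rceil$, $\kappa=\Lambda^{-J-1}$, and

$$\Phi=\Big(\frac1\eta-\frac\kappa2\Big)\Phi_1+\frac\kappa J\sum_{k=1}^J\Phi_{\Lambda^k}.$$

Its weight is $1/\eta+\kappa/2$. We check (3).

Since $K(y|x)\le\Lambda\,\mathbb P(Y=y)$, Jensen's inequality gives $\xi^2\le\Lambda g/\eta^2$ pointwise.

Suppose the indicator in (6) equals 1 at $u$. As $u=Q-P$, we have $0<u<P(u)/\kappa$. There are two cases.

- If $u\le2\max|\xi|$, then $u^2\le4\Lambda g/\eta^2$.
- Otherwise $P(u)\le\mathbb E(M-\xi-u/2)^+\le s/(2u)$, by (5) and the inequality $(r-c)^+\le r^2/(4c)$. Then $u^2\le s/\kappa$.

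In both cases $u\le u_*$, where $u_*^2=4\Lambda g/\eta^2+s/\kappa$. Also $2\int_0^{u_*}Q\,du\le u_*^2+V$, and $V=g/\eta+s$. Lemma 7 and (6) now give

$$\Phi(M)-\Phi(M\mid Y)\le\Big(\frac1\eta-\frac\kappa2\Big)g+\frac\kappa J\cdot\frac{5\Lambda g}{\eta^2}+\frac{2s}J\le\frac g\eta+s=V .$$

This proves (b). ∎

### 4.5 Proof of (c)

Let $K=\mathrm{BSC}(p)$ and $c=1-p/(3-2p)$. For $J\ge1$ take

$$\Phi(M)=\frac c\eta\,\Phi_1(M)+\sum_{k=1}^J\frac{\Phi_{3\Lambda^k}(M)+\Phi_{3\Lambda^k}(-M)}{3\rho\Lambda^k}.$$

**Weight.** As $J\to\infty$, $\eta$ times the weight tends to

$$c+\frac{2p}3=1+\frac{1-\eta}{12}+\frac{p^2\rho}{3(3-2p)} .$$

The last term is positive, so some finite $J$ gives at least the weight claimed in (c). Scaling a potential down preserves (3). It therefore suffices to prove (3) for every $J$.

**Reduction to two values.** By Lemma 7 and (7), it is enough to show

$$\frac c\eta\,g\le2\int R(P,Q)\,du,\qquad R(P,Q)=\min(P,Q)-C(P,Q)-C(Q,P). \tag{8}$$

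The function $R$ is symmetric. For $P\le Q$ it equals $\big(P-\frac p\rho(Q/3-P)^+\big)^+$. Hence $R$ does not decrease when $P$ and $Q$ increase by the same amount.

Replacing $M$ by $\mathbb E[M\mid X]$ leaves $g$ unchanged and lowers $P$ and $Q$ equally. So we may assume that $M$ is a function of $X$. Both sides of (8) scale in the same way under affine maps of $M$, and constant $M$ is trivial. We may thus take $M=X\in\{0,1\}$, with $\mathbb P(X=1)=q\in(0,1)$ and $\bar q=1-q$.

**The two sides of (8).** Put $\lambda=3\Lambda-1$. On $[0,1]$ we have $P=q(1-u)$ and $Q=\bar qu$. Outside $[0,1]$ the integrands vanish.

The graph of $u\mapsto C(P,Q)$ is a triangle. It starts where $Q=3P$, peaks where $Q=3\Lambda P$, and ends at $u=1$. Its base is $\bar q/(1+2q)$ and its height is $q\bar q/(1+\lambda q)$. The triangle for $C(Q,P)$ has $q$ and $\bar q$ exchanged. Therefore

$$2\int R\,du=q^2\bar q^2\,[\zeta(q)+\zeta(\bar q)],$$

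where

$$\zeta(q)=\frac1q\Big[1-\frac1{(1+2q)(1+\lambda q)}\Big]=\frac1{q+1/\lambda}+\frac2{(1+2q)(1+\lambda q)} .$$

Since $Y$ is binary,

$$g=\frac{\operatorname{Cov}(X,Y)^2}{\operatorname{Var}Y}=\eta\,q^2\bar q^2\Big[\frac1{p+\rho q}+\frac1{p+\rho\bar q}\Big].$$

So (8) says that $\chi(q)+\chi(\bar q)\ge0$, where $\chi(q)=\zeta(q)-c/(p+\rho q)$. We have $\zeta(1/2)=2[1-1/(1+3\Lambda)]=2c$, so $\chi(1/2)=0$. It remains to show that $\chi$ is convex on $[0,1]$.

**Convexity.** The last term of $\zeta$ is a product of positive, decreasing, convex functions, so it is convex. Thus

$$\tfrac12\chi''(q)\ge\frac1{(q+1/\lambda)^3}-\frac{c\rho^2}{(p+\rho q)^3}.$$

Let $\theta=(1+2\rho)/3=1-4p/3$. The AM–GM inequality gives $\theta^3\ge\rho^2\ge c\rho^2$. Since $1/\lambda=p/(3-4p)$,

$$p+\rho q-\theta\,(q+1/\lambda)=\tfrac{2p}3(1-q)\ge0 .$$

Hence $\chi''\ge0$. This proves (c) and completes the proof of Theorem 1. ∎

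## 5. The series law and Theorem 2

A profile is nondecreasing and has $F(0)=0$. It is therefore the distribution function of a random variable in $\{1,2,\dots,\infty\}$. Call any mixture of profiles of $\mathcal N$ a *delay law* of $\mathcal N$. If $\xi$ has a delay law of $\mathcal N$, then $\mathbb E\min(\xi,L)\ge D_L(\mathcal N)$.

Suppose a protocol uses shared or private randomness independent of $w$. Conditioning on that randomness shows that its total variation curve is bounded above by the distribution function of a delay law.

**Lemma 8 (series law).** Every profile $F$ of $\mathcal N\mathcal N'$ satisfies

$$F(t)\le\mathbb P(\sigma+\xi\le t)\quad\text{for all }t,$$

where $\sigma$ has a delay law of $\mathcal N$ and, given $\sigma$, $\xi$ has a delay law of $\mathcal N'$.

The proof uses the decomposition underlying maximal agreement couplings [9]. The key observation is that, after the first disagreement, the middle node can generate either continuation by itself.

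*Proof.* Let $c$ be the common node. Realize each channel use as a function of its input and an independent noise variable with finitely many values. In round $t$, let $y_t$ be what $c$ receives from $\mathcal N$, and let $u_t$ be all the noise in $\mathcal N'$.

A *history* is $h=(y_1,u_1,\dots,y_t,u_t)$, with length $|h|=t$. It determines everything received in $\mathcal N'$ through round $t$. It also determines everything sent in $\mathcal N'$, or sent by $c$, through round $t+1$.

**Step 1: factorization.** Let $\pi(h)$ be the probability of $u_1,\dots,u_t$. Freeze the symbols that $c$ sends into $\mathcal N$ at the values prescribed by $h$. Let $R^w(h)$ be the probability that $c$ then receives $y_1,\dots,y_t$.

For fixed noise, induction on the round shows that the real execution produces these outputs exactly when the frozen one does. Hence

$$\mathbb P^w(h)=\pi(h)R^w(h).$$

Put $\Delta=R^+-R^-$. Then $\Delta(\varnothing)=0$. The value $\Delta(h,y,u)$ does not depend on $u$, so we write it as $\Delta(h,y)$. We have $\sum_y\Delta(h,y)=\Delta(h)$. Node $c$ can compute $\Delta(h,\cdot)$ from the symbols it has itself received.

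**Step 2: the law of $\sigma$.** Let

$$G(t)=\sum_{|h|=t}\pi(h)\Delta(h)^+ .$$

If the whole sequence $(u_t)$ is fixed, then $c$ follows a deterministic rule as the sink of $\mathcal N$. The function $G$ is the average of the resulting profiles. So it is a delay law of $\mathcal N$.

Write $x^-=\max(-x,0)$, and define

$$j(h)=\sum_y\Delta(h,y)^+-\Delta(h)^+=\sum_y\Delta(h,y)^--\Delta(h)^-\ \ge0 .$$

Then

$$G(s+1)-G(s)=\sum_{|h|=s}\pi(h)j(h). \tag{9}$$

**Step 3: decomposition.** Let $k^\pm(\cdot\mid h)$ be the probability vector proportional to $\Delta(h,\cdot)^\pm$. Take it uniform if that vector is zero. Then

$$\Delta(h,y)^\pm=\big(\Delta(h)^\pm+j(h)\big)\,k^\pm(y\mid h).$$

Let $\mathbb Q_g^\pm$ be the law of the process that starts with history $g$, then draws each new $y$ from $k^\pm$ and each new $u$ afresh. Iterating the last identity gives, on histories of length $t$,

$$\mathbb P^+-\mathbb P^-=\sum_{s<t}\ \sum_{|g|=s}\pi(g)j(g)\,(\mathbb Q_g^+-\mathbb Q_g^-). \tag{10}$$

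**Step 4: each continuation is a protocol.** Fix $g$ with $|g|=s$. Under $\mathbb Q_g^\pm$, all symbols in $\mathcal N'$ through round $s+1$ are functions of $(g,u_{s+1})$ and do not depend on the sign.

From round $s+2$ onward, the pair $\mathbb Q_g^\pm$ is a randomized protocol on $\mathcal N'$. Its shared randomness is $u_{s+1}$. Its source $c$ is given the sign and samples $y_{s+1},y_{s+2},\dots$ privately, which is possible by Step 1.

So the two laws of the sink's view at time $t$ are within total variation $F_g(t-s-1)$, for some delay law $F_g$ of $\mathcal N'$. By (10),

$$F(t)\le\sum_{s<t}\ \sum_{|g|=s}\pi(g)j(g)\,F_g(t-s-1).$$

By (9), this is the claim with $\sigma\sim G$. On $\{\sigma=\infty\}$, give $\xi$ any delay law. ∎

**Proof of Theorem 2.** For $\lambda>0$, let $\phi(\mathcal N)$ be the supremum of $\mathbb Ee^{-\lambda\xi}$ over the delay laws of $\mathcal N$. Lemma 8 gives $\phi(\mathcal N\mathcal N')\le\phi(\mathcal N)\phi(\mathcal N')$. By convexity,

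$$e^{-\lambda\xi}\le1-(1-e^{-\lambda L})\min(\xi,L)/L .$$

Using $1-e^{-x}\ge x-x^2/2$, we obtain

$$\phi(\mathcal N)\le\exp\big(-(\lambda-\lambda^2L/2)D_L(\mathcal N)\big).$$

Let $F$ be a profile of any series network $\mathcal N_1\cdots\mathcal N_m$, and let $T<\mu=\sum_jD_L(\mathcal N_j)$. Markov's inequality with $\lambda=(\mu-T)/(L\mu)$ gives

$$F(T)\le e^{\lambda T}\prod_j\phi(\mathcal N_j)\le\exp\Big(-\frac{(\mu-T)^2}{2L\mu}\Big). \tag{11}$$

In the setting of Theorem 2, a contracted node can simulate its layer using private randomness. By Lemma 6, some profile of $\mathcal N_1\cdots\mathcal N_m$ has $F(T)\ge\gamma$ at $T=T(\varepsilon,\delta)$. Either $T\ge\mu$, or (11) applies. Both cases give the theorem. ∎

## 6. Exactness

We use two published coding theorems.

- **[5, Section IV].** There are constants $p_0\in(0,1/2)$ and $c_0$ such that $m$ bits can be sent over a one-way chain of $m$ copies of $\mathrm{BSC}(p_0)$ in $c_0m$ rounds, with error tending to 0.
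- **[2].** For fixed $p$, an $r$-round noiseless binary protocol on an $N$-node path can be simulated over $\mathrm{BSC}(p)$ links in $O(r)$ rounds, with failure probability at most $Ne^{-\Omega(r)}$.

The constructions below use randomness. We bound the probability that any required output is wrong, so the randomness can be fixed at the end.

**Proof of Theorem 3.** Write $\tau=\tau(\mathcal N)$.

*Converse.* Given $0<\tau'<\tau$, choose $k,L$ with $D_L(\mathcal N^k)>\tau'k$. Split $\mathcal N^n$ into $\lfloor n/k\rfloor$ copies of $\mathcal N^k$ and possibly a remainder. By (11), uniformly over protocols,

$$F(\lfloor\tau'n\rfloor)\le e^{-\Omega(n)}. \tag{12}$$

The best guess of a uniform bit succeeds with probability $(1+F)/2$, so this is the strong converse.

If $b_n$ bits are sent in $T$ rounds with error at most $\delta$, the proof of Lemma 6 gives a profile with $F(T)\ge1-\delta-2^{-b_n}\ge1/2-\delta$. Hence $\liminf T_n/n\ge\tau$. From now on assume $\tau<\infty$.

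*One bit.* Fix $\tau''>\tau$ and let $L=\lfloor\tau''n\rfloor$. By the definition of $\tau$, some protocol on $\mathcal N^n$ has

$$\sum_{t<L}(1-F(t))\le\tau n .$$

Take any $0<\tau'<\tau$. By (12), the terms with $t\le\tau'n$ contribute at least $\tau'n(1-o(1))$. Each of the other $(\tau''-\tau')n-O(1)$ terms is at least $1-F(L)$. Thus

$$\limsup_{n\to\infty}\,(1-F(L))\le\frac{\tau-\tau'}{\tau''-\tau'} .$$

Let $\tau'\uparrow\tau$. It follows that one bit crosses $\mathcal N^n$ in at most $\tau''n$ rounds, with both error probabilities tending to 0.

*Many bits.* We space out the coding relays, as in the low-noise argument of [5]. Fix an integer $\ell$. Choose $k$ so that one bit crosses $\mathcal N^k$ in $r\le\tau''k$ rounds, with both error probabilities at most $p_0/\ell$. Call $r$ rounds a *slot*, and call $\ell$ consecutive copies of $\mathcal N^k$ a *link*.

In each slot, each copy in a link forwards the bit decoded by the preceding copy in the previous slot. The link accepts one bit per slot and delivers it after $\ell$ slots. Different bits meet independent noise, and each is flipped with probability at most $p_0$. Random postprocessing turns the link into exactly $\mathrm{BSC}(p_0)$.

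Use $m=\lceil n/(k\ell)\rceil$ links, with the sink simulating any missing copies. Run the protocol of [5] over these links, delaying the clock of the $i$th relay by $i(\ell-1)$ slots. For large $n$ this sends $m\ge b_n$ bits, with vanishing error, in at most

$$(c_0+\ell)\,m\,r\le\tau''(1+c_0/\ell)\,n+O(1)$$

rounds. Let $\ell\to\infty$ and $\tau''\downarrow\tau$. ∎

**Proof of Corollary 4.** With $S_i=\{i\}$ we have $\gamma\ge1/2-\delta$. Theorem 2 gives $\liminf T(0,\delta)/n\ge\tau(\mathcal N)$. Theorems 1 and 3 give $\tau(\mathcal N)\ge(13-\eta)/(12\eta)$. Theorem 3 and [2] give $\tau(\mathcal N)<\infty$.

For the upper bound, fix an even $J$. Cut the path into $J$ nearly equal segments, assigning each observation to one segment. All partial sums have $o(n)$ bits. The algorithm has three phases.

1. Both ends of each segment learn the segment's sum. Without noise, pipelined addition starting from the least significant bit takes $n/J+o(n)$ rounds. By [2], $O(n/J)$ noisy rounds suffice.
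2. Prefix sums are passed from left to right and suffix sums from right to left, one segment per step. By Theorem 3, each step takes $(\tau(\mathcal N)+o(1))n/J$ rounds with error at most $\delta/(4J)$. A shared random pad makes each message uniform. In step $k$ the two sweeps use segments $k$ and $J+1-k$. These differ because $J$ is even, so the sweeps can run simultaneously.
3. Every segment end now knows $Z$. It broadcasts $Z$ within its segment in $O(n/J)$ rounds, by [2].

The total error is at most $\delta/2+o(1)$, and the total time is $(\tau(\mathcal N)+O(1/J)+o(1))n$. Let $J\to\infty$. ∎

## 7. Proof of Proposition 5

The scheme is in the spirit of Horstein's [10] and of the Gaussian relaying scheme in [11]. The analysis uses a Burke-type product stationary law.

Use the symbols $\pm1$. Node $i\ge1$ keeps a counter $h_i$, initially $i\bmod2$, and adds each received symbol to it. Node 0 always sends $w$. For $1\le i<n$, node $i$ sends $\operatorname{sgn}(h_i-h_{i+1})$. This difference is odd, and node $i$ knows it by feedback. The sink outputs the sign of $h_n$. We analyze $w=+1$; the other case is the same with signs reversed.

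**A stationary comparison system.** Fix $0<\nu<\rho$, and put $\beta=(1+\nu)/(1-\nu)<\Lambda$. Let $\tilde h$ follow the same rules, except that node 0 sends $\operatorname{sgn}(\tilde h_0-\tilde h_1)$. Here $\tilde h_0$ starts at $-2\lceil\sqrt n\rceil$ and takes independent $\pm1$ steps $Y_0$ of mean $\nu$.

Start the gaps $e_i=\tilde h_{i-1}-\tilde h_i$ independently, with law proportional to $\Lambda^{-|e|/2}\beta^{e/2}$ on the odd integers. Their mean $\bar e$ is positive.

Let $Y_i$ be the channel output for the input $\operatorname{sgn}e_i$. Checking the cases $k>0$, $k=0$ and $k<0$ gives, for every even $k$,

$$\mathbb P(e_i=k+1,\ Y_i=1)=\beta\,\mathbb P(e_i=k-1,\ Y_i=-1).$$

So $Y_i$ has mean $\nu$ and is independent of $e_i-Y_i$. The new gaps $(e_i-Y_i)+Y_{i-1}$ are therefore again independent with the same law. For $T=O(n)$, the law of large numbers gives

$$\tilde h_n(T)=\nu T-n\bar e+o_{\mathbb P}(n).$$

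**Comparison.** Since $\bar e>0$, with probability tending to 1 we have $\tilde h_i(0)\le-1\le h_i(0)$ for all $i\ge1$. Couple each channel use in the two systems so that the output is monotone in the input.

The order $\tilde h_i\le h_i$ is then preserved. Corresponding counters have the same parity, so unequal counters cannot cross in one step. Equal counters receive ordered inputs, and hence ordered outputs.

Thus $h_n(T)>0$ with probability tending to 1 when $T=\lceil an\rceil$ and $a>\bar e/\nu$. As $\nu\downarrow0$, the ratio $\bar e/\nu$ tends to the variance of the gap at $\nu=0$. This variance is

$$1+\frac{8\Lambda}{(\Lambda-1)^2}=\frac2\eta-1 .$$

∎

## 8. Scope

The formula for $\tau(\mathcal N)$ is multi-letter. I do not obtain a closed form for the BSC, and I do not claim that the constant $1/12$ is optimal. The results improve the term of [1, Theorem 3] that grows with the number of cuts. The bounds in [1] that diverge as $\varepsilon\to0$ or $\delta\to0$ remain complementary. Theorem 1 lets the nodes of a layer cooperate freely, so on wide networks the percolation bound [3] can be stronger. On periodic networks, Theorem 3 shows that no converse improves the leading term of Theorem 2 for transmitting $o(n)$ bits.
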